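# A short proof of Clouâtre's pinnacle theorem, for arbitrary unital subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clouâtre proved that a pure state on a unital C\*-algebra is determined by its restriction to a unital norm-closed subalgebra if and only if the state extensions of that restriction form a "pinnacle set". We prove this by one finite cover, one separating hyperplane, and the expansion of $(1+ta)^*(1+ta)$. The proof applies to every unital subspace, closed or not.

## 1. The theorem and its background

Let $B$ be a unital C\*-algebra and let $S$ be its state space. With the weak-\* topology, which we use throughout, $S$ is a compact convex set. Its extreme points are the *pure* states.

Let $M\subset B$ be a *unital subspace*, that is, a complex linear subspace containing $1$. For $\omega\in S$ put
$$E_\omega=\{\varphi\in S:\ \varphi|_M=\omega|_M\}.$$
Let $\varepsilon>0$. Following Clouâtre [4, Section 7], we call $E_\omega$ an *$(M,\varepsilon)$-pinnacle set* if for every compact $K\subset S\setminus\{\omega\}$ there is $x\in M$ with $\|x\|\le 1+\varepsilon$ and
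$$\Omega(x^*x)>1>\psi(x^*x)\qquad\text{for all }\Omega\in E_\omega,\ \psi\in K. \tag{P}$$

**Theorem 1.** *Let $M$ be a unital subspace of a unital C\*-algebra $B$, and let $\omega$ be a pure state on $B$. The following are equivalent.*

- (i) *$\omega|_M$ has a unique extension to a state on $B$, that is, $E_\omega=\{\omega\}$.*
- (ii) *$E_\omega$ is an $(M,\varepsilon)$-pinnacle set for every $\varepsilon>0$.*
- (iii) *$E_\omega$ is an $(M,\varepsilon)$-pinnacle set for some $\varepsilon>0$.*
- (iv) *For every compact $K\subset S\setminus\{\omega\}$ there is $x\in M$ satisfying* (P).

*Moreover, in* (ii) *the element $x$ can be chosen with $\|x-1\|\le\varepsilon$.*

### Previous results

When $M$ is a C\*-subalgebra, Anderson [1, Theorem 3.2] characterized (i) by what are now called excisions.

When $M$ is a unital norm-closed subalgebra, the equivalence of (i)–(iv) is the main theorem of Clouâtre [4, Theorem 7.6]. To my knowledge, his is the only proof in the literature. It takes $x$ to be an exponential $e^{ta}$ with $a\in M$, and this is why $M$ is required to be a closed algebra.

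For a closed unital subspace $M$, [4, Corollary 7.7] gives an indirect criterion. It is the pinnacle condition for an auxiliary state and an auxiliary algebra of $2\times2$ matrices over $B$.

### What is new

The main contribution is the short proof in Section 2. It uses no result of [4], and it proves more: $M$ need not be an algebra or be closed, and $x$ is found in $M$ itself, arbitrarily close to $1$. Clouâtre's theorem is the special case in which $M$ is a closed subalgebra.

The individual devices are classical. Step 1 below is the covering argument from the usual proofs of Milman's converse to the Krein–Milman theorem (see [7, Theorem 3.25]) and of Choquet's lemma on slices. We give it in full. The first-order relation between $1+ta$ and $\operatorname{Re}a$ is familiar from the theory of numerical ranges [3]. The new observation is that these two devices and a hyperplane suffice.

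## 2. The proof

Besides the compactness of $S$, we use only the Hahn–Banach separation theorem, in the following form [7, Theorems 3.4(b) and 3.10].

> If $X$ is a normed space, $D\subset X^*$ is nonempty, convex and weak-\* compact, and $f\in X^*\setminus D$, then there is $a\in X$ with $\operatorname{Re}f(a)>\max_{g\in D}\operatorname{Re}g(a)$.

**Proof of Theorem 1.** The implications (ii)⇒(iii)⇒(iv) are trivial. If (iv) holds and $\psi\in E_\omega\setminus\{\omega\}$, then (P) with $K=\{\psi\}$ and $\Omega=\psi$ is a contradiction. So (iv)⇒(i).

Assume (i). Fix $\varepsilon>0$ and a compact set $K\subset S\setminus\{\omega\}$. If $K$ is empty, take $x=(1+\varepsilon)1$. Otherwise proceed as follows.

**Step 1: enlarge $K$ to a convex set.** Each $\psi\in K$ has a compact convex neighbourhood in $S$ that omits $\omega$. Indeed, choose $b\in B$ with $|\omega(b)-\psi(b)|=2$ and take $\{\varphi\in S:|\varphi(b)-\psi(b)|\le1\}$. Finitely many such neighbourhoods $C_1,\dots,C_n$ cover $K$. The convex hull of their union is
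$$C=\Big\{\sum_{j=1}^n\lambda_j\varphi_j:\ \varphi_j\in C_j,\ \lambda_j\ge0,\ \sum_{j=1}^n\lambda_j=1\Big\}\subset S .$$
It is compact, being a continuous image of the product of a simplex with $C_1\times\dots\times C_n$. It omits $\omega$, because $\omega$ is an extreme point of $S$ and lies in no $C_j$.

**Step 2: separate.** Since $\omega\notin C$, (i) shows that $\omega|_M$ lies outside the weak-\* compact convex set $\{\varphi|_M:\varphi\in C\}\subset M^*$. Hence there is $a\in M$ with $\operatorname{Re}\omega(a)>\max_{\varphi\in C}\operatorname{Re}\varphi(a)$. After subtracting a real multiple of $1$ from $a$ and multiplying by a positive constant, we have
$$\operatorname{Re}\omega(a)\ge1,\qquad \operatorname{Re}\psi(a)\le-1\quad(\psi\in K).$$

**Step 3: perturb the identity.** Choose $t>0$ with $t\|a\|\le\varepsilon$ and $t\|a\|^2\le1$, and put $x=1+ta\in M$. Then $\|x-1\|\le\varepsilon$, so $\|x\|\le1+\varepsilon$. For every state $\varphi$,
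$$\varphi(x^*x)=1+2t\operatorname{Re}\varphi(a)+t^2\varphi(a^*a),$$
and the last term lies in $[0,t]$. Therefore
$$\omega(x^*x)\ \ge\ 1+2t\ >\ 1\ >\ 1-t\ \ge\ \psi(x^*x)\qquad(\psi\in K).$$
Since $E_\omega=\{\omega\}$, this is (P). This proves (ii) and the final assertion. ∎

## 3. Comparison with the earlier proof

The easy implications are proved as in [4]. For (i)⇒(ii), the proof in [4] uses five lemmas, which in turn rely on several outside results. The table shows what replaces them.

| In [4] | Tools used there | Replacement |
|---|---|---|
| Lemma 7.5 | The support projection of $\omega$ in $B^{**}$, and the facts that it is closed [6] and determines $\omega$ [5] | A finite cover (Step 1) |
| Lemma 7.3, first half of Lemma 7.4 | Unique extension of real functionals, an operator logarithm, multiplicative domains, a Hahn–Banach envelope formula, Jensen's inequality | One hyperplane (Step 2) |
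| Lemmas 7.1 and 7.2, second half of Lemma 7.4 | Two derivatives of $t\mapsto\varphi(e^{ta^*}e^{ta})$, the inequality $\Vert e^{a}\Vert\le\Vert e^{\operatorname{Re}a}\Vert$, a second-order remainder estimate | Expanding a square (Step 3) |
| Theorem 6.2 (only for the subspace corollary) | An auxiliary matrix algebra and a GNS argument | Not needed |

No difficulty is concealed in the separation theorem. In Step 2 it can be replaced by a nearest-point argument in Euclidean space, as follows.

By (i), each $\varphi\in C$ satisfies $\operatorname{Re}(\omega-\varphi)(b)\neq0$ for some $b\in M$. By compactness there are $b_1,\dots,b_m\in M$ such that the continuous affine map
$$T:C\to\mathbb R^m,\qquad T\varphi=\big(\operatorname{Re}(\omega-\varphi)(b_k)\big)_{k=1}^m,$$
never vanishes. Let $v\ne0$ be the point of the compact convex set $T(C)$ nearest to the origin. For $w\in T(C)$, the function $s\mapsto|v+s(w-v)|^2$ on $[0,1]$ is minimal at $s=0$, so $\langle w,v\rangle\ge|v|^2$. Thus $a=\sum_k v_kb_k\in M$ satisfies
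$$\operatorname{Re}\omega(a)\ge\operatorname{Re}\varphi(a)+|v|^2\qquad(\varphi\in C),$$
which is the separation required in Step 2.

## 4. Two complements

Neither of these is needed for Theorem 1.

### Pure restrictions

A *state on $M$* is a unital contractive linear functional on $M$. It is *pure* if it is an extreme point of the set of such functionals. Without any uniqueness hypothesis, the same three steps characterize purity of $\omega|_M$. The result is in the spirit of the Bishop–de Leeuw description of the Choquet boundary [2].

**Proposition 2.** *Let $M\subset B$ be a unital subspace and let $\omega\in S$. Then $\omega|_M$ is pure if and only if, for every $\varepsilon>0$ and every compact $K\subset S\setminus E_\omega$, there is $x\in M$ with $\|x-1\|\le\varepsilon$, $\operatorname{Re}\omega(x)>1$, and $\psi(x^*x)<1$ for all $\psi\in K$.*

*Proof.* Suppose that $\omega|_M$ is pure. As before, we may assume that $K$ is nonempty. Since $K\cap E_\omega=\emptyset$, the elements $b$ in Step 1 can be chosen in $M$. Then each $C_j$ is disjoint from $E_\omega$. Because $\omega|_M$ is extreme, $C$ is also disjoint from $E_\omega$. This is all that Step 2 requires. Step 3 then gives the desired $x$, with $\operatorname{Re}\omega(x)\ge1+t$.

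Conversely, suppose that $\omega|_M$ is the midpoint of two states on $M$, both different from $\omega|_M$. By Hahn–Banach they extend to states $\psi_1,\psi_2\in S\setminus E_\omega$. If $x\in M$ and $\psi_j(x^*x)<1$ for $j=1,2$, then $|\psi_j(x)|<1$ by the Cauchy–Schwarz inequality, and so $|\omega(x)|<1$. Hence the condition fails for $K=\{\psi_1,\psi_2\}$. ∎

### Nearly scalar elements cannot be avoided

Our element $x$ is close to a scalar. In general, the definition of a pinnacle set forces this when $\varepsilon$ is small. We show it for the algebra and state of [4, Example 6.4].

Let $B=M_2(\mathbb C)$, let $N=\begin{pmatrix}0&1\\0&0\end{pmatrix}$, and let $M$ be the algebra $\operatorname{span}\{1,N\}$. Let $\omega$ be the vector state of $\xi=(1,1)/\sqrt2$. Every state in $E_\omega$ takes the value $1$ at $\frac12(1+N+N^*)$, which is the projection onto $\mathbb C\xi$. Hence $E_\omega=\{\omega\}$.

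Let $0<\varepsilon\le1$, and suppose that $x=\lambda1+\mu N$ satisfies $\|x\|\le1+\varepsilon$ and $\omega(x^*x)>1$. Put $r=(|\lambda|^2+|\mu|^2/4)^{1/2}>0$. Direct computation gives
$$\|x\|^2=|\lambda|^2+\tfrac12|\mu|^2+|\mu|r,\qquad \omega(x^*x)=|\lambda|^2+\tfrac12|\mu|^2+\operatorname{Re}(\bar\lambda\mu).$$
Since $|\lambda|\le r\le\|x\|\le2$, we obtain
$$3\varepsilon\ \ge\ \|x\|^2-\omega(x^*x)\ \ge\ |\mu|\,(r-|\lambda|)\ =\ \frac{|\mu|^3}{4(r+|\lambda|)}\ \ge\ \frac{|\mu|^3}{16}.$$
Thus every admissible $x$, however it is constructed, lies within $(48\varepsilon)^{1/3}$ of a scalar.

## References

[1] J. Anderson, *Extensions, restrictions, and representations of states on C\*-algebras*, Trans. Amer. Math. Soc. 249 (1979), 303–329.

[2] E. Bishop and K. de Leeuw, *The representations of linear functionals by measures on sets of extreme points*, Ann. Inst. Fourier 9 (1959), 305–331.

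[3] F. F. Bonsall and J. Duncan, *Numerical Ranges of Operators on Normed Spaces and of Elements of Normed Algebras*, London Math. Soc. Lecture Note Series 2, Cambridge University Press, 1971.

[4] R. Clouâtre, *Restrictions of pure states to subspaces of C\*-algebras*, arXiv:2306.02365.

[5] R. Clouâtre, *Non-commutative peaking phenomena and a local version of the hyperrigidity conjecture*, arXiv:1709.01649.

[6] R. Clouâtre and I. Thompson, *Minimal boundaries for operator algebras*, arXiv:2208.05919.

[7] W. Rudin, *Functional Analysis*, 2nd ed., McGraw-Hill, 1991.
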